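\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Gc}{\mathcal G}
\newcommand{\bg}{\mathbf g}
\newcommand{\bj}{\mathbf j}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title{On the Exact Adaptive Detection Boundary of Gaussian Kernel Based Nonparametric Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gaussian kernel tests of goodness-of-fit, homogeneity and independence are rate optimal against Sobolev alternatives, and they adapt to unknown smoothness at the expense of an iterated logarithm. We determine the cost of adaptation exactly. In all three problems, for every dimension $d$ and smoothness $s>0$, the adaptive detection boundary in $L_2$ is an explicit constant times $(\sqrt{2\log\log n}/n)^{2s/(4s+d)}$. We also find the limiting minimax power on this boundary. The boundary is attained by a randomization test built from linear combinations of Gaussian kernels. The test holds its level in finite samples and uses neither the order nor the radius of the Sobolev ball. The densities may be unbounded and have unbounded support. Plain Gaussian kernels are shown to attain the same rate, uniformly over all $s>0$.
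\end{abstract}

\section{Introduction}

Kernel methods are now a standard way of comparing probability distributions. Given a positive definite function $K$ on $\RR^d$, define for finite signed measures $\xi,\xi'$
$$
\langle \xi,\xi'\rangle_K=\iint K(x-y)\,\xi(dx)\,\xi'(dy).
$$
If $f$ is the difference of two densities, then $\langle f,f\rangle_K$ is their squared maximum mean discrepancy \citep{gretton2012}, and a large estimate of it is evidence against $f=0$. We study three instances. Each is described by a \emph{departure} $f$, a \emph{reference density} $r$ and an \emph{effective sample size} $N$.

\paragraph{Goodness-of-fit tests.} We observe $n$ independent draws from $p$, and the null hypothesis is $p=p_0$ for a given $p_0$. Here
$$f=p-p_0,\qquad r=p_0,\qquad N=n.$$

\paragraph{Homogeneity tests.} We observe independent samples of sizes $n$ and $m$ from $p$ and $q$, with $m/n$ bounded away from $0$ and $\infty$. The null hypothesis is $p=q$. Here
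$$f=p-q,\qquad r=\frac{np+mq}{n+m},\qquad N=\frac{nm}{n+m}.$$

\paragraph{Independence tests.} We observe $n$ independent copies of $X=(X^1,\dots,X^k)\in\RR^d$, $k\ge2$, with joint density $p$ and marginal densities $p_1,\dots,p_k$. The null hypothesis is that the $k$ subvectors are jointly independent \citep[see][]{pfister2018}. Here
$$f=p-r,\qquad r=p_1\otimes\cdots\otimes p_k,\qquad N=n.$$

\citet{liyuan} proved that in all three problems a Gaussian kernel with a well chosen bandwidth detects departures of Sobolev smoothness $s$ at the minimax rate $\|f\|_2\asymp n^{-2s/(4s+d)}$. For unknown $s\ge d/4$ they maximized over bandwidths and obtained the rate $(\log\log n/n)^{2s/(4s+d)}$. The same adaptive rate was later obtained for aggregated two-sample tests, with finite sample level and any $s>0$, by \citet{schrab2023}, for independence by \citet{albert2022}, and for binned permutation tests by \citet{kim2022}. See also \citet{schrab2022} and \citet{hagrass2026}.

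As \citet{kim2022} point out, one expects $\sqrt{\log\log n}$ in place of $\log\log n$. This is the correct order in Gaussian white noise \citep{spokoiny1996} and for univariate goodness-of-fit \citep{ingster1997,fromont2006}. For homogeneity it was recently attained by \citet{english2026}, using a Jensen--Shannon statistic, for bounded and compactly supported densities with a sufficiently smooth difference. None of the adaptive results above identifies a sharp constant.

Exact asymptotics are available in two directions. For known smoothness, \citet{ermakov1990} found the minimax power in white noise, and \citet{ermakov1988,ermakov1994} constructed asymptotically minimax tests in density models, including tests of homogeneity and independence. For unknown smoothness, \citet[Chapter 7]{ingstersuslina} found the minimax power in white noise. Their test uses the radius of the Sobolev ball, and \citet[Remark 2]{ji2012} describe sharp adaptation to both order and radius as open.

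We give the exact adaptive solution of all three problems. For departures in a Sobolev ball of unknown order $s>0$ and unknown radius $M$, the detection boundary is
\begin{equation}\label{eq:boundary}
\left(\frac{\|r\|_2\,M^{d/(2s)}}{A_s}\cdot\frac{\sqrt{2\log\log n}}{N}\right)^{\frac{2s}{4s+d}},\qquad
A_s^2=\frac{(2\pi)^d}{\upsilon_d}\cdot\frac{2s+d}{4s+d}\left(\frac d{4s+d}\right)^{\frac d{2s}},
\end{equation}
where $\upsilon_d$ is the volume of the unit ball. Above this boundary, by any fixed factor, a single test with finite sample level has power tending to one. Below it, no test has worst case power asymptotically larger than its level. Our main result, Theorem \ref{th:adapt}, also gives the limiting power in the window between these regimes. To our knowledge the adaptive constant was not known in any of the three problems, and even the adaptive rate was not known for independence, or for homogeneity with small $s$.

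Several ingredients are borrowed. The optimal spectral weights are those of \citet{ermakov1990}. The form of the limiting power, and the strategy of mixing priors over many scales, come from \citet{spokoiny1996} and \citet{ingstersuslina}. We treat degenerate $U$-statistics as martingales, following \citet{hall1984}, and Berry--Esseen bounds for them were used in adaptive testing by \citet{butucea2009}. Our calibration extends the swaps within pairs that underlie the wild bootstrap \citep{schrab2022,schrab2023} to cyclic shifts within slowly growing blocks. The randomized statistic then remains a degenerate $U$-statistic of order two in independent variables, even under the alternative and for any $k$, while the growth of the blocks prevents a loss in the constant.

Sections \ref{sec:gof}--\ref{sec:ind} construct the statistics and give their exact power for known smoothness. These results are counterparts of Ermakov's for our tests on $\RR^d$ and serve as a benchmark. Section \ref{sec:adapt} contains the results on adaptation, and Section \ref{sec:disc} some remarks. Proofs are in Section \ref{sec:proof}, with the lemmas established in the appendix.

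\section{Test for Goodness-of-fit}\label{sec:gof}

We phrase the definitions in terms of $(f,r,N)$ so that they apply in the next two sections as well. Write $\|\cdot\|_\rho$ for the $L_\rho$ norm, $\mathcal F$ for the unitary Fourier transform, $\Phi$ for the standard normal distribution function, and $z_\alpha=\Phi^{-1}(1-\alpha)$ for a fixed $\alpha\in(0,1)$. Let
$$|f|_s^2=\int|\omega|^{2s}|\mathcal Ff(\omega)|^2d\omega .$$
Fix $\theta\in(2,\infty)$ and $R\ge1$, and call a density $p$ \emph{regular} if $\|p\|_\theta\le R$. This implies $\|p\|_2\le R$. For suitable $\theta$ and $R$, regularity covers the uniformly bounded densities of \citet{schrab2023}. By Sobolev embedding it also covers the Sobolev balls of \citet{liyuan}, of any positive order. Our tests do not use $\theta$ or $R$.

For $u>0$, the alternative $H_1(u;s,M,r)$ states that all the densities named in the description of the problem are regular, that the reference density is $r$, and that
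\begin{equation}\label{eq:alt}
|f|_s\le M,\qquad \|f\|_2\ge\Delta:=\left(\frac{u\,\|r\|_2M^{d/(2s)}}{A_sN}\right)^{2s/(4s+d)}.
\end{equation}
By ${\rm power}(\phi;H_1)$ we mean the infimum over $H_1$ of the rejection probability of a possibly randomized test $\phi$. For lower bounds only, we assume:
\begin{itemize}
\item[(H)] $\|r\|_\theta<R$, and $r$ is H\"older continuous, with some positive exponent, either on $\RR^d$ or on a cube outside which it vanishes.
\end{itemize}

We first choose the kernel. With $\widehat K(\omega)=\int K(x)e^{-\ii\omega^\top x}dx$,
\begin{equation}\label{eq:planch}
\langle f,f\rangle_K=\int\widehat K\,|\mathcal Ff|^2,\qquad \|K\|_2^2=(2\pi)^{-d}\int\widehat K^2 .
\end{equation}
The Gaussian kernel $\varphi_h(x)=(4\pi h^2)^{-d/2}e^{-|x|^2/(4h^2)}$ has $\widehat\varphi_h(\omega)=e^{-|h\omega|^2}$. We would like $\widehat K(\omega)$ to be close to $\kappa_s(h_*\omega)$, where
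\begin{equation}\label{eq:hstar}
\kappa_s(\omega)=(1-|\omega|^{2s})_+,\qquad h_*=h_*(\Delta,M)=\left(\frac{d}{4s+d}\cdot\frac{\Delta^2}{M^2}\right)^{1/(2s)}.
\end{equation}
A short linear combination of Gaussian kernels achieves this. Let $D=\lceil(\log n)^{1/4}\rceil$, and let $\pi_s(x)=x^{-1}(1-\log^s(1/x))_+$ on $(0,1]$, with $\pi_s(0)=0$. Define coefficients $\beta_l$ and a kernel $K_{s,h}$ by
$$
\sum_{l=1}^{D+1}\beta_lx^l=x\sum_{l=0}^D\binom Dl\pi_s(l/D)\,x^l(1-x)^{D-l},\qquad K_{s,h}=\sum_{l=1}^{D+1}\beta_l\,\varphi_{\sqrt l\,h}.
$$
Then $\widehat K_{s,h}(\omega)$ is this polynomial evaluated at $x=e^{-|h\omega|^2}$. In particular $K_{s,h}$ is positive definite.

We next define the statistic. Let $b$ be the smallest prime exceeding $\max(\log n,k)$, where we put $k=1$ for goodness-of-fit and homogeneity. Form $J=n$ blocks. Block $j$ consists of $Z_{j,0}=X_j$ and independent simulated draws $Z_{j,1},\dots,Z_{j,b-1}$ from $p_0$. For $a$ and $g$ in the cyclic group $\Gc=\ZZ_b$ set
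$$w_a(g)=\frac b{b-1}\Big(\mathbf 1\{a=g\}-\frac1b\Big).$$
Writing $[z]$ for the unit mass at $z$, define, for $\bg=(g_1,\dots,g_J)\in\Gc^J$,
\begin{equation}\label{eq:stat}
\xi_j(g)=\sum_aw_a(g)[Z_{j,a}],\qquad
S_K(\bg)=\frac{N}{\sqrt2\,\|K\|_2}\cdot\frac1{J(J-1)}\sum_{j\ne j'}\langle\xi_j(g_j),\xi_{j'}(g_{j'})\rangle_K .
\end{equation}
The blocks are independent and identically distributed, and
\begin{equation}\label{eq:weights}
\EE\xi_j(0)=f,\qquad \sum_{g\in\Gc}w_a(g)=0,\qquad\sum_a|w_a(g)|=2 .
\end{equation}
For a finite family $\Kc$ of kernels let $T(\bg)=\max_{K\in\Kc}S_K(\bg)$. Draw $\bg_1,\dots,\bg_B$ independently and uniformly from $\Gc^J$. The test $\phi_\Kc$ rejects when
\begin{equation}\label{eq:test}
1+\#\{l\le B:T(\bg_l)\ge T(\mathbf 0)\}\le\alpha(B+1).
\end{equation}
No variance estimate is needed. When $u,s,M,r$ are given, we write $\phi_*$ for the test with $\Kc=\{K_{s,h_*}\}$ and any $B=B_n\to\infty$.

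\begin{theorem}\label{th:gof}
Fix $u,s,M>0$ and a regular $r=p_0$.
\begin{enumerate}[(i)]
\item Every $\phi_\Kc$ has level $\alpha$, and $\liminf_n{\rm power}\{\phi_*;H_1(u;s,M,r)\}\ge\Phi(u-z_\alpha)$.
\item Under {\rm (H)}, all tests $\phi_n$ of asymptotic level $\alpha$ satisfy
$$\limsup_n{\rm power}\{\phi_n;H_1(u;s,M,r)\}\le\Phi(u-z_\alpha).$$
\end{enumerate}
\end{theorem}

Thus the null density affects the difficulty of the problem only through $\|p_0\|_2$.

\section{Test for Homogeneity}\label{sec:hom}

Only the blocks need to change. Let $J=\lfloor\min(n,m)/b\rfloor$, $b_1=\lfloor n/J\rfloor$ and $b_2=\lfloor m/J\rfloor$. Each block receives $b_1$ observations from the first sample and $b_2$ from the second, and any leftovers are discarded. Index the points of a block by $\Gc=\ZZ_{b_1+b_2}$. Let $w_a(0)=1/b_1$ for points of the first sample, $w_a(0)=-1/b_2$ for points of the second, and $w_a(g)=w_{a-g}(0)$. Then \eqref{eq:weights} holds, and we define the tests by \eqref{eq:stat} and \eqref{eq:test}.

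\begin{theorem}\label{th:hom}
Fix $u,s,M>0$ and a regular $r$.
\begin{enumerate}[(i)]
\item Every $\phi_\Kc$ has level $\alpha$ whenever the two samples have a common distribution, and $\liminf_n{\rm power}\{\phi_*;H_1(u;s,M,r)\}\ge\Phi(u-z_\alpha)$.
\item Under {\rm (H)}, all tests $\phi_n$ of asymptotic level $\alpha$ at $p=q=r$ satisfy
$$\limsup_n{\rm power}\{\phi_n;H_1(u;s,M,r)\}\le\Phi(u-z_\alpha).$$
\end{enumerate}
\end{theorem}

The lower bound constrains the level at one null distribution only. Validity under the whole composite null hypothesis therefore costs nothing asymptotically.

\section{Test for Independence}\label{sec:ind}

Split the sample into $J=\lfloor n/b\rfloor$ blocks of size $b$, and label the observations in a block as $X_i$, $i\in\ZZ_b$. Let $\Gc=\ZZ_b$. A block supplies $b^2$ points, indexed by a position $i$ and an offset $o$ in $\ZZ_b$:
$$
Z_{(i,o)}=\big(X^1_i,X^2_{i+o},\dots,X^k_{i+(k-1)o}\big),\qquad
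w_{(i,o)}(g)=\frac1{b-1}\Big(\mathbf 1\{o=g\}-\frac1b\Big).
$$
If $o=0$ the point has density $p$. If $o\neq0$, its subvectors come from $k$ different observations, because $b>k$ is prime, so it has density $r$. Hence \eqref{eq:weights} holds, and we again use \eqref{eq:stat} and \eqref{eq:test}.

\begin{theorem}\label{th:ind}
Fix $u,s,M>0$ and a regular product density $r$ with regular marginals.
\begin{enumerate}[(i)]
\item Every $\phi_\Kc$ has level $\alpha$ whenever $X^1,\dots,X^k$ are jointly independent, and $\liminf_n{\rm power}\{\phi_*;H_1(u;s,M,r)\}\ge\Phi(u-z_\alpha)$.
\item Under {\rm (H)}, all tests $\phi_n$ of asymptotic level $\alpha$ at $p=r$ satisfy
$$\limsup_n{\rm power}\{\phi_n;H_1(u;s,M,r)\}\le\Phi(u-z_\alpha).$$
\end{enumerate}
\end{theorem}

\section{Adaptation}\label{sec:adapt}

The test $\phi_*$ depends on parameters that are rarely known. We now remove this dependence. The statements below hold in each of the three problems, with $r$ as in the corresponding theorem above.

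\subsection{The Exact Boundary}

Put
$$\lambda_n=\sqrt{2\log\log n},\qquad\delta=1/\log\log n.$$
Let $\Kc_n$ consist of the kernels $K_{s,h}$ with
$$
s\in\{\delta,2\delta,\dots,\lfloor\delta^{-2}\rfloor\delta\},\qquad h\in\{e^{-\delta},e^{-2\delta},\dots\},\qquad e^{\sqrt{\log n}}\le h^{-d}\le n^2e^{-\sqrt{\log n}}.
$$
Let $\phi^{\rm adapt}=\phi_{\Kc_n}$, with any $B\ge1/\alpha$. The number $B$ need not grow with $n$. For a compact set $\Sigma\subset(0,\infty)^2$, which the test does not use, let
$$H_1^{\rm adapt}(u;r)=\bigcup_{(s,M)\in\Sigma}H_1(u;s,M,r).$$

\begin{theorem}\label{th:adapt}
Fix $r$ and $t\in\RR$.
\begin{enumerate}[(i)]
\item The level $\alpha$ test $\phi^{\rm adapt}$ satisfies
$$\liminf_n{\rm power}\{\phi^{\rm adapt};H_1^{\rm adapt}(\lambda_n+t;r)\}\ge\Phi(t).$$
If $t_n\to\infty$ and $r_0>0$, its power against $H_1^{\rm adapt}(\lambda_n+t_n;r)$ tends to one uniformly over all $r$ with $\|r\|_2\ge r_0$.
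\item Suppose that {\rm (H)} holds and that $\Sigma\supset[s_1,s_2]\times\{M\}$ for some $s_1<s_2$ and $M$. All tests $\phi_n$ of asymptotic level $\alpha$ at the null density $r$ satisfy
$$\limsup_n{\rm power}\{\phi_n;H_1^{\rm adapt}(\lambda_n+t;r)\}\le\alpha+(1-\alpha)\Phi(t).$$
\item Under the assumptions of (ii), with the supremum over all tests of level $\alpha$,
$$\lim_n\ \sup_\phi\ {\rm power}\{\phi;H_1^{\rm adapt}(\lambda_n+t;r)\}=\alpha+(1-\alpha)\Phi(t).$$
\end{enumerate}
\end{theorem}

The alternatives shrink as $u$ increases. Letting $t\to\pm\infty$ therefore shows that \eqref{eq:boundary} is the exact detection boundary. In comparison with Theorems \ref{th:gof}--\ref{th:ind}, adaptation replaces the threshold $z_\alpha$ by $\sqrt{2\log\log n}$.

\subsection{Plain Gaussian Kernels}

If only the rate matters, a simpler test suffices, and $s$ need not lie in a compact set. Let $\phi^{\rm G}$ be the test \eqref{eq:test} with $B\ge1/\alpha$, with $b$ a \emph{fixed} prime larger than $k$, and with
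$$\Kc=\{\varphi_h:\ h\in\{1,\tfrac12,\tfrac14,\dots\},\ h^{-d}\le n^2\}.$$

\begin{theorem}\label{th:gauss}
For each $M>0$ there is $C_0<\infty$ such that the rejection probability of $\phi^{\rm G}$ tends to one uniformly over all alternatives with regular densities that satisfy, for some $s>0$,
$$|f|_s\le M,\qquad\|f\|_2\ge C_0\big(\sqrt{\log\log n}/n\big)^{2s/(4s+d)}.$$
\end{theorem}

Densities in a Sobolev ball of radius $M_0$ and order $s\ge s_0>0$ are regular and give $|f|_s\le2M_0$. So Theorem \ref{th:gauss} improves both the rate and the range of $s$ in Theorems 8--10 of \citet{liyuan}. The rate is optimal over their classes too. Indeed, the alternatives that prove Theorem \ref{th:adapt}(ii) have $\|f\|_2\to0$ and $|f|_s\le M$, and for independence they have the marginals of $r$. They lie in those classes when $r$ is interior to them and $M$ is small.

\section{Concluding Remarks}\label{sec:disc}

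Once expressed through $N$ and $\|r\|_2$, the three problems have the same exact asymptotics, with or without knowledge of the smoothness. Translation invariant kernels are fully efficient even though the noise level varies with $r(x)$. The reason is that the least favorable departure has local amplitude proportional to $r(x)$, which cancels the weight $1/r$ in the likelihood ratio.

Our results concern the block statistics \eqref{eq:stat}. We make no claim about the sharp constant of the studentized statistic of \citet{liyuan}. The asymptotics are also on the scale of $\log\log n$, and we have not examined how well they describe moderate samples.

\section{Proofs}\label{sec:proof}

The three problems are treated together. The positive constants $c,C$ may change from line to line. They may depend on $d,k,\theta,R$, the bounds on $m/n$ and the fixed parameters of the statement being proved, but not on $n$ or on the particular alternative. We take $n$ large, and use repeatedly the consequence $\iint|F(x-y)|p(x)q(y)\,dx\,dy\le\|F\|_1\|p\|_2\|q\|_2$ of Young's inequality.

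Write $S_K=S_K(\mathbf 0)$ and $T=T(\mathbf 0)$. Write $S_K^*,T^*$ for the values at $\bg_1$, and $S_K^{**}$ for the value at $\bg_2$. The upper bounds rest on the following lemma, proved in Appendix \ref{app:normal}.

\begin{lemma}\label{le:normal}
Let all densities be regular, and let $b$ be prime with $k<b\le3\log n$. Let $K=\sum_{l\ge1}\beta_l\varphi_{\sqrt lh}\ne0$ be any finite sum, with $1\le h^{-d}\le n^2$. Put
$$\Psi=\frac K{\|K\|_2},\qquad\Gamma=b+\frac{\sum_l|\beta_l|}{h^{d/2}\|K\|_2},\qquad
\Ec(v)=\iint\Psi^2(x-y)v(x)v(y)\,dx\,dy\le\|v\|_2^2 .$$
The following hold with $\varepsilon_K=C\Gamma^C(h+h^{-d}n^{-2})^c$, all constants depending only on $d,k,\theta,R$ and the bounds on $m/n$.
\begin{enumerate}[(a)]
\item $\EE S_K^*=0$ and $\var(S_K^*)=\Ec(r)+O(b^{-1}+\varepsilon_K)$.
\item $S_K=\mu_K+\Lambda+V$, where $\mu_K=N\langle f,f\rangle_\Psi/\sqrt2$, the variables $\Lambda,V$ are centered, and
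$$\EE\Lambda^2\le\varepsilon_KNh^{d/2}\|f\|_2^2,\qquad\EE V^2=\Ec(r)+O(b^{-1}+\varepsilon_K+\|f\|_2).$$
\item $S_K^*$ and $S_K^{**}$ are uncorrelated. If $U$ is $V$, or $aS_K^*+a'S_K^{**}$ with $a^2+a'^2=1$, and $\tau^2=\var(U)>0$, then $\sup_x|\PP(U\le\tau x)-\Phi(x)|\le\varepsilon_K\tau^{-4/5}$.
\item If $\bar\tau>0$, $\bar\tau^2\ge\var(S_K^*)$ and $x\ge1$, then $\PP(S_K^*>x)\le1-\Phi(x/\bar\tau)+\varepsilon_K$.
\end{enumerate}
\end{lemma}

The lower bounds use a family of priors, constructed in Appendix \ref{app:prior}. Fix $M,u_0>0$ and $r$ satisfying (H). Let $s$ range over a compact subset of $(0,\infty)$, let $u_0\le u\le2\lambda_n$, and let $\Delta$ be as in \eqref{eq:alt}. Put
\begin{equation}\label{eq:priorh}
\bar\Delta=(1+\delta^{3/4})\Delta,\qquad\bar M=(1-\delta^{3/4})M,\qquad h=h_*(\bar\Delta,\bar M)=n^{-2/(4s+d)+o(1)} .
\end{equation}
The \emph{cells} are the cubes $Q$ of the grid $(1+\delta)\delta^{-2}h\,\ZZ^d$.

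\begin{lemma}\label{le:prior}
There is a random function $f$ with the following properties, uniformly in $s$ and $u$.
\begin{enumerate}[(a)]
\item The functions $f\mathbf 1_Q$ are independent and symmetric in law, and they vanish outside a fixed set of at most $\delta^{-C}h^{-d}$ cells. Each integrates to zero along every line parallel to a coordinate axis. Moreover $|f|\le n^{-c}r$ and $N\int_Qf^2/r\le\delta^{-C}h^{d/2}$.
\item $\PP(|f|_s\le M,\ \|f\|_2\ge\Delta)\to1$.
\item For an independent copy $f'$, $\ \frac{N^2}2\sum_Q\EE\big(\int_Qff'/r\big)^2=u^2(1+O(\delta^{3/4}))$.
\end{enumerate}
\end{lemma}

Given $f$, take $p=r+f$ for goodness-of-fit and independence. For homogeneity take $p=r+\frac m{n+m}f$ and $q=r-\frac n{n+m}f$. By (a) and (H) these are regular densities, and for independence $p$ has the same marginals as $r$. So the departure is $f$ and the reference density is $r$. By (b), the resulting alternative belongs to $H_1(u;s,M,r)$ with probability tending to one.

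In the lower bounds we may replace $n$ and $m$ by independent Poisson sample sizes with means $(1+n^{-1/3})n$ and $(1+n^{-1/3})m$. Indeed, a test can be applied to the first $n$ (and $m$) observations, and the probability that too few are available tends to zero and does not depend on the densities. In the Poisson experiment, let $\EE_0$ denote expectation under the null density $r$, and let $L$ be the likelihood ratio averaged over $f$. Then every test $\phi$ satisfies
\begin{equation}\label{eq:bayes}
{\rm power}\{\phi;H_1(u;s,M,r)\}\le\EE_0(L\phi)+o(1),
\end{equation}
uniformly in $s$ and $u$. The next lemma is proved in Appendix \ref{app:lr}.

\begin{lemma}\label{le:lr}
There are numbers $\tilde u=u+o(1)$ such that $G=(\log L-\tilde u^2/2)/\tilde u$ has the following properties along any sequence of parameters $(s,u)$ as above.
\begin{enumerate}[(a)]
\item $\EE_0(Le^{\ii xG})\to e^{-x^2/2}$ for all real $x$.
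\item If $(L',G',h')$ belong to a second such sequence and $h/h'$ is an integer not smaller than $\log n$, then $\EE_0(LL'e^{\ii xG+\ii x'G'})\to e^{-(x^2+x'^2)/2}$ for all real $x,x'$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorems \ref{th:gof}, \ref{th:hom} and \ref{th:ind}]
We treat the level, the power and the lower bound in turn.

\paragraph{Level.} Let $g\in\Gc$ act on a block by replacing $Z_a$ with $Z_{a+g}$ in the first two problems, and $X_i^l$ with $X^l_{i+(l-1)g}$ in the third. This defines an action of $\Gc^J$ that preserves every null distribution, and $T(\bg)$ is $T(\mathbf 0)$ computed from the transformed data. Let $\bg_0$ be a further independent uniform element. Under the null, $(T(\mathbf 0),T(\bg_1),\dots,T(\bg_B))$ has the law of $(T(\bg_0),T(\bg_0+\bg_1),\dots,T(\bg_0+\bg_B))$, which is exchangeable. So \eqref{eq:test} has probability at most $\alpha$. This is the standard argument for random transformations \citep{hemerik2018}.

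\paragraph{Power.} Let $K=K_{s,h_*}$. Take any sequence of alternatives, and pass to a subsequence along which $y=\|f\|_2^2/\Delta^2$ converges in $[1,\infty]$. By Lemma \ref{le:kernel} in Appendix \ref{app:kernel},
$$\varepsilon_K\to0,\qquad\Ec(r)\to\|r\|_2^2,\qquad\mu_K\ge(1-o(1))\,yu\|r\|_2 .$$
By Lemma \ref{le:normal}(a,c) and the Cram\'er--Wold device, $(S_K^*,S_K^{**})/\|r\|_2\to_dN(0,I_2)$. Fix $\gamma>0$ and let $x=\|r\|_2(z_\alpha+\gamma)$. As in \citet{hoeffding1952}, computing two moments shows that $B^{-1}\#\{l:S_K(\bg_l)\ge x\}$ converges in probability to $1-\Phi(z_\alpha+\gamma)<\alpha$. Hence the test rejects with probability at least $\PP(S_K\ge x)-o(1)$.

Since $Nh_*^{d/2}\Delta^2$ is bounded, $\EE\Lambda^2=o(y)$. If $y\to\infty$, Chebyshev's inequality gives $\PP(S_K\ge x)\to1$. Otherwise $\|f\|_2\to0$, so $\Lambda\to_p0$ and $V/\|r\|_2\to_dN(0,1)$. Then $\liminf\PP(S_K\ge x)\ge\Phi(u-z_\alpha-\gamma)$. Let $\gamma\downarrow0$.

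\paragraph{Lower bound.} With $a=\exp(uz_\alpha-u^2/2)$,
$$\EE_0(L\phi_n)\le a\,\EE_0\phi_n+\EE_0\big[L\,(1-ae^{-\tilde uG-\tilde u^2/2})_+\big].$$
By Lemma \ref{le:lr}(a), the last term tends to $\EE(1-ae^{-uZ-u^2/2})_+=\Phi(u-z_\alpha)-a\alpha$, where $Z\sim N(0,1)$. Now apply \eqref{eq:bayes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:adapt}]
If \eqref{eq:test} fails and $B\ge1/\alpha$, then at least $\lfloor\alpha(B+1)\rfloor\ge\alpha B/2$ of the values $T(\bg_l)$ are at least $T$. By Markov's inequality, for every $x$,
\begin{equation}\label{eq:accept}
\PP(\text{accept})\le\PP(T\le x)+\frac2\alpha\PP(T^*>x).
\end{equation}

\paragraph{Part (i).} We have $|\Kc_n|\le C\delta^{-3}\log n$. By Lemma \ref{le:kernel}(a), $\varepsilon_K\le e^{-c\sqrt{\log n}}$ on $\Kc_n$. Thus $\var(S_K^*)\le\bar\tau^2:=\|r\|_2^2+C/b$ for all $K\in\Kc_n$. Put
$$\bar\lambda_n=\sqrt{2\log(\delta^{-3}\log n)}=\lambda_n+o(1),\qquad x_n=\bar\tau\bar\lambda_n=\|r\|_2\lambda_n+o(1).$$
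Lemma \ref{le:normal}(d) and the bound $1-\Phi(x)\le e^{-x^2/2}/x$ give
$$\PP(T^*>x_n)\le|\Kc_n|\big(1-\Phi(\bar\lambda_n)+e^{-c\sqrt{\log n}}\big)\le C/\bar\lambda_n+o(1)\to0 .$$
These estimates are uniform over alternatives with $\|r\|_2\ge r_0$.

It remains to bound $\PP(T\le x_n)$. Let $u=\lambda_n+t$, where $t$ is either fixed or equal to $t_n\to\infty$. In the second case we may assume $t_n\le\lambda_n$, by monotonicity. Take any sequence of alternatives, with parameters $(s,M)\in\Sigma$ that may depend on $n$. Then $h_*^{-d}=n^{2d/(4s+d)+o(1)}$, and the exponent stays in a compact subset of $(0,2)$. So $\Kc_n$ contains a kernel $K=K_{s',h}$ with $|s'-s|\le\delta$ and $|\log(h/h_*)|\le\delta$. With $y=\|f\|_2^2/\Delta^2\ge1$, Lemmas \ref{le:kernel}(b) and \ref{le:normal}(b) give
$$\mu_K\ge y\|r\|_2(\lambda_n+t-o(1)),\qquad\EE\Lambda^2\le C\varepsilon_K\lambda_ny=o(y),\qquad\EE V^2\le C,$$
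where we used $\delta\lambda_n\to0$.

If $t=t_n\to\infty$, then $\mu_K-x_n\ge cyt_n$, and Chebyshev's inequality gives $\PP(S_K\le x_n)\le C/t_n^2\to0$. Now let $t$ and $r$ be fixed. Along a subsequence with $y\ge2$ we have $\mu_K-x_n\ge cy\lambda_n$, and again $\PP(S_K\le x_n)\to0$. Along a subsequence with $y\le2$ we have $\|f\|_2\to0$, so $\Lambda\to_p0$ and $V/\|r\|_2\to_dN(0,1)$. Since $\mu_K-x_n\ge\|r\|_2t-o(1)$, it follows that $\limsup\PP(S_K\le x_n)\le\Phi(-t)$. As $T\ge S_K$, \eqref{eq:accept} proves both assertions.

\paragraph{Part (ii).} Let $u=\lambda_n+t$. The bandwidth $h$ in \eqref{eq:priorh} is continuous in $s$. As $s$ runs through $[s_1,s_2]$, it therefore takes the value $\lceil\log n\rceil^{-j}$ for every $j$ in a set $\mathcal J$ of at least $c\log n/\log\log n$ integers. Choose one such $s$ for each $j$, and let $L_j,G_j,\tilde u_j$ be the corresponding quantities. Fix $\gamma>0$ and set
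$$\tilde L_j=L_j\mathbf 1\{G_j\le-t-\gamma\},\qquad P_\gamma=\Phi(-t-\gamma).$$
By Lemma \ref{le:lr} and the continuity theorem,
$$\EE_0\tilde L_j\to P_\gamma,\qquad\EE_0\tilde L_j\tilde L_{j'}\to P_\gamma^2\quad(j\ne j').$$
Both limits are uniform in the indices, because the lemma holds along arbitrary sequences. When $G_j\le-t-\gamma$,
$$\log L_j\le\tfrac12\tilde u_j^2-(t+\gamma)\tilde u_j\le\tfrac12(\tilde u_j-t-\gamma)^2\le\tfrac12(\lambda_n-\gamma/2)^2 .$$
Hence $\tilde L_j\le Ce^{-\gamma\lambda_n/2}\log n=o(|\mathcal J|)$, and so $\EE_0\tilde L_j^2=o(|\mathcal J|)$. It follows that $\bar L=|\mathcal J|^{-1}\sum_j\tilde L_j$ satisfies $\EE_0(\bar L-P_\gamma)^2\to0$. Averaging \eqref{eq:bayes} over $j$,
$$1-{\rm power}\{\phi_n;H_1^{\rm adapt}(u;r)\}\ge\EE_0[\bar L(1-\phi_n)]-o(1)\ge(1-\alpha)P_\gamma-o(1).$$
Let $\gamma\downarrow0$.

\paragraph{Part (iii).} For $\alpha'\in(0,\alpha)$, run $\phi^{\rm adapt}$ at level $\alpha'$. If it accepts, reject nevertheless with probability $\alpha''=(\alpha-\alpha')/(1-\alpha')$. This test has level $\alpha$, and by (i) its power is at least $\alpha''+(1-\alpha'')\Phi(t)-o(1)$. Let $\alpha'\downarrow0$ and combine with (ii).
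\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gauss}]
Here $\Gamma\le C$. Summing two geometric series gives $\sum_{K\in\Kc}\varepsilon_K^{1/2}\le C$. Also $\var(S_K^*)\le\bar\tau^2$ for a constant $\bar\tau$. Let $x_n=2\bar\tau\lambda_n$. Combining Lemma \ref{le:normal}(d) with Chebyshev's inequality,
$$\PP(T^*>x_n)\le\sum_{K\in\Kc}\big\{1-\Phi(2\lambda_n)+\min(\varepsilon_K,\lambda_n^{-2})\big\}\le Ce^{-2\lambda_n^2}\log n+C\lambda_n^{-1}\to0.$$
Given $s$, let $h_0=(\sqrt{\log\log n}/n)^{2/(4s+d)}\le1$, and take the dyadic $h\in(h_0/2,h_0]$. Then $h^{-d}\le2^dn^2/\log\log n\le n^2$, so $K=\varphi_h\in\Kc$. Since $\widehat K(\omega)\ge e^{-1}(1-|h\omega|^{2s})$ and $\|f\|_2\ge C_0h_0^s$, we have for $C_0^2\ge2M^2$
$$\langle f,f\rangle_K\ge e^{-1}(\|f\|_2^2-h_0^{2s}M^2)\ge\|f\|_2^2/(2e).$$
Thus $\mu_K\ge cNh^{d/2}\|f\|_2^2\ge c'C_0^2\lambda_n$, with $c,c'$ independent of $s$. For large $C_0$ this is at least $2x_n$. Lemma \ref{le:normal}(b) gives $\var(S_K)\le C(1+\mu_K)$. So $\PP(S_K\le x_n)\le C/\lambda_n$, and \eqref{eq:accept} completes the proof.
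\end{proof}

\appendix

\section{Properties of the Kernels}\label{app:kernel}

In the notation of Lemma \ref{le:normal}, with probability weights $\bar\beta_l=|\beta_l|/\sum_{l'}|\beta_{l'}|$,
\begin{equation}\label{eq:env}
|\Psi|\le\Gamma h^{d/2}\sum_l\bar\beta_l\varphi_{\sqrt lh},\qquad\text{and hence}\qquad\|\Psi\|_\rho\le\Gamma h^{d/\rho-d/2}\quad(1\le\rho\le\infty).
\end{equation}
Integration in polar coordinates gives
$$\iota_1:=\int\kappa_s=\frac{2s\,\upsilon_d}{2s+d},\qquad\iota_2:=\int\kappa_s^2=\frac{4s}{4s+d}\,\iota_1,\qquad\int|\omega|^{2s}\kappa_s=\frac d{4s+d}\,\iota_1 .$$
Substituting these and \eqref{eq:hstar}, the definition of $\Delta$ in \eqref{eq:alt} becomes
\begin{equation}\label{eq:u}
u^2=\frac{N^2(2\pi h_*)^d\Delta^4\,\iota_2}{2\,\iota_1^2\,\|r\|_2^2}.
\end{equation}

\begin{lemma}\label{le:kernel}
\begin{enumerate}[(a)]
\item Uniformly over $K=K_{s,h}$ with $s\ge\delta$ and $e^{\sqrt{\log n}}\le h^{-d}\le n^2e^{-\sqrt{\log n}}$, we have $\varepsilon_K\le e^{-c\sqrt{\log n}}$, and $\Ec(r)\to\|r\|_2^2$ for each fixed $r\in L_2$.
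\item Let $s$ lie in a compact subset of $(0,\infty)$, and let $K=K_{s',h}$ with $|s'-s|\le\delta$ and $|\log(h/h_*)|\le\delta$. If $|f|_s\le M$ and $\|f\|_2^2=y\Delta^2$ with $y\ge1$, then $\mu_K\ge(1-C\delta)\,yu\|r\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x=e^{-|\omega|^2}$ and $Y\sim{\rm Bin}(D,x)$. Then $\widehat K_{s,1}(\omega)=x\,\EE\pi_s(Y/D)$ and $\kappa_s(\omega)=x\,\pi_s(x)$.

(a) Since $0\le\pi_s\le e$, we have $\sum|\beta_l|\le e\sum_l\binom Dl2^{D-l}=e3^D$. On $[1/2,1]$ we have $\pi_s\ge1-(\log2)^s\ge c\delta$, and $\PP(Y\ge D/2)\ge1/2$ when $x\ge1/2$. So $\|K\|_2\ge c\delta h^{-d/2}$ by \eqref{eq:planch}. Thus $\Gamma\le\exp(C(\log n)^{1/4})$, which gives the bound on $\varepsilon_K$. By \eqref{eq:env}, the probability density $\Psi^2$ has second moment at most $C\Gamma^2Dh^2\to0$. The function $z\mapsto\int r(z')r(z'-z)dz'$ is bounded and continuous, so $\Ec(r)\to\|r\|_2^2$.

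(b) The functions $\pi_{s'}$ are H\"older continuous with a common exponent and constant. Hence $|\EE\pi_{s'}(Y/D)-\pi_{s'}(x)|\le CD^{-c}\le\delta$. Also $|\kappa_{s'}-\kappa_s|\le C\delta\mathbf 1\{|\omega|\le1\}$. Therefore $|\widehat K_{s',1}-\kappa_s|\le C\delta e^{-|\omega|^2}$. By \eqref{eq:planch} and $\kappa_s(\omega)\ge1-|\omega|^{2s}$,
\begin{align*}
\langle f,f\rangle_K&\ge(1-C\delta)y\Delta^2-h^{2s}M^2\ge(1-C'\delta)\,y\Delta^2\iota_2/\iota_1,\\
\|K\|_2^2&\le(1+C\delta)(2\pi h_*)^{-d}\iota_2 .
\end{align*}
Now use \eqref{eq:u}.
\end{proof}

\section{Proof of Lemma \ref{le:normal}}\label{app:normal}

We write $\varepsilon$ for any bound of the form $C\Gamma^C(h+h^{-d}n^{-2})^c$, and put $\theta'=\theta/(\theta-1)$. Let $\xi=\xi_1(g)$, where $g$ is either $0$, or uniform and independent of the data. Let $\zeta=\xi-\EE\xi$. By \eqref{eq:weights}, $\zeta=\xi-f$ in the first case and $\zeta=\xi$ in the second. In both cases there is a mixture $\bar p$ of regular densities, itself regular, such that
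\begin{equation}\label{eq:mass}
\EE|\xi|\le2\bar p,\qquad\EE|\zeta|\le4\bar p,\qquad|\zeta|(\RR^d)\le4 .
\end{equation}
Primes on $\xi$, $\zeta$ and $Z$ denote independent copies. Put $H=\langle\zeta,\zeta'\rangle_\Psi$. Expanding $\xi_j(0)=f+\zeta_j$ gives the decomposition in (b), with
\begin{equation}\label{eq:ustat}
\Lambda=\frac{\sqrt2N}J\sum_j\langle\zeta_j,f\rangle_\Psi,\qquad V=\frac{\sqrt2N}{J(J-1)}\sum_{j<j'}\langle\zeta_j,\zeta_{j'}\rangle_\Psi .
\end{equation}
The statistic $S_K^*$ is given by the formula for $V$ with uniform shifts. In either case this formula defines a degenerate $U$-statistic with variance $N^2\EE H^2/(J(J-1))$.

The sum $W=\sum_aw_a(g)^2$ does not depend on $g$. It equals $b/(b-1)$, $1/b_1+1/b_2$ and $1/(b-1)$ in the three problems respectively. In each of them,
\begin{equation}\label{eq:W}
J\ge cn/b,\qquad\frac{N^2W^2}{J(J-1)}=1+O(1/b).
\end{equation}

\paragraph{The linear term.} Let $g=0$ and $1/\rho=1-1/(2\theta)$. By the Cauchy--Schwarz, H\"older and Young inequalities and \eqref{eq:env},
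\begin{equation}\label{eq:lin}
\EE\langle\xi,f\rangle_\Psi^2\le4\int(\Psi*f)^2\bar p\le4R\|\Psi*f\|_{2\theta'}^2\le4R\|\Psi\|_\rho^2\|f\|_2^2\le C\Gamma^2h^{d-d/\theta}\|f\|_2^2 .
\end{equation}
Since $\theta>2$, this gives the bound on $\EE\Lambda^2$. Moreover $\EE H^2=\EE\langle\xi,\xi'\rangle_\Psi^2-2\EE\langle\xi,f\rangle_\Psi^2+\langle f,f\rangle_\Psi^2$. So \eqref{eq:lin} gives $\EE H^2=\EE\langle\xi,\xi'\rangle_\Psi^2+O(\varepsilon)$. For uniform $g$ this holds without the error term.

\paragraph{The variances.} With $\varpi_{a_1a_2}=\EE\,w_{a_1}(g)w_{a_2}(g)$,
$$\EE\langle\xi,\xi'\rangle_\Psi^2=\sum_{a_1,\dots,a_4}\varpi_{a_1a_2}\varpi_{a_3a_4}\,\EE\big[\Psi(Z_{a_1}-Z'_{a_3})\Psi(Z_{a_2}-Z'_{a_4})\big].$$
Write $a_1\sim a_2$ if $Z_{a_1}$ and $Z_{a_2}$ are built from the same set of observations, counting simulated draws as observations. We split the sum into three parts.

First suppose $a_1\not\sim a_2$. One of the two points, say $Z_{a_2}$, uses an observation that the other does not use. That observation supplies either the whole of $Z_{a_2}$ or exactly one of its subvectors. In either case it supplies $d'\ge1$ coordinates with a regular density. Integrate over it with all other observations fixed. By \eqref{eq:env}, the product form of the Gaussian and Cauchy--Schwarz, the conditional mean of $|\Psi(Z_{a_2}-Z'_{a_4})|$ is at most
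$$R\,\Gamma h^{d/2}h^{-(d-d')}h^{-d'/2}\le R\,\Gamma h^{(1-d)/2}.$$
Also $\EE|\Psi(Z_{a_1}-Z'_{a_3})|\le R^2\Gamma h^{d/2}$. The same reasoning applies if $a_3\not\sim a_4$. Since $\sum|\varpi_{a_1a_2}|\le4$, all these terms together contribute $O(\Gamma^2h^{1/2})$.

Second, consider the terms with $a_1\sim a_2$ and $a_3\sim a_4$ in which at least one pair consists of distinct indices. These occur only for independence. Distinct related indices have nonzero offsets. Their offsets also differ, since a $k$-element subset of $\ZZ_b$ is not invariant under a nonzero translation. For such a pair $|\varpi|=b^{-2}(b-1)^{-2}$, for both choices of $g$, and there are at most $k!\,b^2$ such pairs. Each expectation is at most $R^2$ in absolute value, by Cauchy--Schwarz. These terms therefore contribute $O(Wb^{-2}+b^{-4})=O(W^2/b)$.

Third, the terms with $a_1=a_2$ and $a_3=a_4$ sum to $W^2\Ec(v)$, where $v$ is the mixture of the densities of the $Z_a$ with weights $\varpi_{aa}/W$. For uniform $g$, we have $v=r+f/b$ for goodness-of-fit and independence, and $v=(b_1p+b_2q)/(b_1+b_2)$ for homogeneity. So $\|v-r\|_2\le C/b$. For $g=0$, both $v$ and $r$ lie on the segment joining the two densities whose difference is $f$, so $\|v-r\|_2\le\|f\|_2$. Finally $|\Ec(v)-\Ec(r)|\le2R\|v-r\|_2$. Together with \eqref{eq:W}, this proves (a) and (b).

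\paragraph{Normal approximation.} We use the following inequality of \citet{heyde1970}; see also \citet{haeusler1988}. If $D_j$ are martingale differences for a filtration $(\mathcal A_j)$ and $\sum\EE D_j^2=1$, then, with an absolute constant $C$,
$$\sup_x\Big|\PP\Big(\sum_jD_j\le x\Big)-\Phi(x)\Big|\le C\Big\{\sum_j\EE D_j^4+\var\Big(\sum_j\EE(D_j^2\mid\mathcal A_{j-1})\Big)\Big\}^{1/5}.$$
Let $H$ be any bounded symmetric degenerate kernel of independent identically distributed variables $Y_j$. Put $\sigma^2=\EE H^2$ and $H_2(y,y')=\EE H(y,Y_1)H(y',Y_1)$. Let $\|H\|_{\rm op}$ be the norm of the associated integral operator. Then $\EE H_2(Y_1,Y_2)^2\le\sigma^2\|H\|_{\rm op}^2$. The martingale differences $D_j=\sum_{i<j}H(Y_i,Y_j)$ satisfy $\EE D_j^4\le J\EE H^4+3J^2\EE H_2(Y_1,Y_1)^2$ and
$$\sum_j\EE(D_j^2\mid Y_1,\dots,Y_{j-1})=\sum_i(J-i)H_2(Y_i,Y_i)+2\sum_{i<i'}(J-i')H_2(Y_i,Y_{i'}).$$
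The summands on the right are uncorrelated. Hence the Kolmogorov distance from the standardized $U$-statistic to $N(0,1)$ is at most
\begin{equation}\label{eq:BE}
C\sigma^{-4/5}\big\{J^{-2}\EE H^4+J^{-1}\EE H_2(Y_1,Y_1)^2+\sigma^2\|H\|_{\rm op}^2\big\}^{1/5}.
\end{equation}

For $H=\langle\zeta,\zeta'\rangle_\Psi$, Jensen's inequality, \eqref{eq:mass} and \eqref{eq:env} give $\sigma^2\le C$ and
$$\EE H^4\le C\|\Psi\|_4^4\le C\Gamma^4h^{-d},\qquad\EE(H^2\mid\zeta)\le C\|\Psi^2*\bar p\|_\infty\le C\|\Psi\|_4^2\le C\Gamma^2h^{-d/2}.$$
The last bound implies $\EE H_2(Y_1,Y_1)^2\le C\Gamma^2h^{-d/2}$.

For the operator norm, let $F$ be a function of $\zeta$ with $\EE F^2=1$, and let $e_F$ be the density of the measure $\EE(|F|\,|\zeta|)$. For $\psi\ge0$, Cauchy--Schwarz and \eqref{eq:mass} give
$$\int\psi\,e_F\le4\Big(\int\psi^2\bar p\Big)^{1/2}\le4R^{1/2}\|\psi\|_{2\theta'}.$$
By duality, $\|e_F\|_\rho\le4R^{1/2}$ for $1/\rho=1/2+1/(2\theta)$. Since $1/\theta'+2/\rho=2$, Young's inequality gives
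$$\|H\|_{\rm op}\le\sup_F\iint|\Psi(x-y)|e_F(x)e_F(y)\,dx\,dy\le16R\|\Psi\|_{\theta'}\le C\Gamma h^{d(1/2-1/\theta)}.$$
Thus the expression in braces in \eqref{eq:BE} is at most $\varepsilon$. As $\sigma^2\ge c\tau^2/b^2$, this proves (c) for $V$ and for $S_K^*$.

Given the data, $S_K^*$ and $S_K^{**}$ are independent and centered, so they are uncorrelated. Their linear combination is a degenerate $U$-statistic in the blocks augmented by two shifts, with kernel $aH^*+a'H^{**}$. By the triangle inequality, the bounds on $\sigma^2$, $\EE H^4$, the conditional second moment and the operator norm hold for this kernel with larger constants. This completes (c).

For (d), let $\tau^2=\var(S_K^*)$, and let $\varepsilon$ be the bound obtained in (c). We may assume $\varepsilon\le1$. If $\tau^{4/5}\ge\varepsilon^{1/2}$, then (c) gives the claim with error $\varepsilon^{1/2}$. Otherwise $\PP(S_K^*>x)\le\tau^2\le\varepsilon^{5/4}$. Adjusting $c$ and $C$ in $\varepsilon_K$ finishes the proof. \qed

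\section{Proof of Lemma \ref{le:prior}}\label{app:prior}

\paragraph{Localized waves.} Let $\chi$ be the convolution of $\mathbf 1_{[0,1]}$ with a fixed smooth probability density on $[0,1]$ rescaled to $[0,\delta]$. Then $0\le\chi\le1$, $\chi=1$ on $[\delta,1]$, and $\chi=0$ outside $[0,1+\delta]$. Also $|\chi^{(l)}|\le C_l\delta^{-l}$ and $\sum_{i\in\ZZ}\chi(\cdot+i)=1$. The last property gives $\int\chi F=\int_0^1F$ for every $1$-periodic $F$. For $\bj\in(\ZZ\setminus\{0\})^d$ let
$$\psi_\bj(x)=\prod_{l=1}^d\chi(x_l)\big(\cos2\pi j_lx_l+\sin2\pi j_lx_l\big).$$
Without the factors $\chi$, these functions are orthonormal on $[0,1]^d$ and have mean zero in each variable. It follows that $\psi_\bj$ integrates to zero in each variable, and that $1-C\delta\le\|\psi_\bj\|_2^2\le1$. Since $\chi^2\le\chi$, we also have $\|\sum c_\bj\psi_\bj\|_2^2\le\sum c_\bj^2$.

The trigonometric factor is an eigenfunction of $-\nabla^2$ with eigenvalue $|2\pi\bj|^2$. For a fixed even integer $\sigma$, Leibniz's rule therefore gives
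$$|\psi_\bj|_\sigma\le|2\pi\bj|^\sigma+C\sum_{l=1}^\sigma\delta^{-l}|2\pi\bj|^{\sigma-l}\le(|2\pi\bj|+C/\delta)^\sigma .$$
By H\"older's inequality and $\|\psi_\bj\|_2\le1$, the final bound extends to all smaller real $\sigma\ge0$.

Put $\ell=h/\delta^2$ and $\omega_\bj=2\pi\delta^2\bj$. For a cell $Q$ with lowest corner $x_Q$, the function $\psi_{Q,\bj}(x)=\ell^{-d/2}\psi_\bj((x-x_Q)/\ell)$ is supported in $Q$. By duality and scaling,
\begin{equation}\label{eq:bessel}
\sum_{Q,\bj}\Big(\int F\psi_{Q,\bj}\Big)^2\le\|F\|_2^2,\qquad|\psi_{Q,\bj}|_\sigma\le h^{-\sigma}(|\omega_\bj|+C\delta)^\sigma\quad(0\le\sigma\le2s).
\end{equation}

\paragraph{The prior.} Keep only the cells with $r_Q:=\inf_Qr\ge\delta$. There are at most $\delta^{-1}\ell^{-d}$ of them. By (H), $r$ is bounded. Since $\ell\le n^{-c}$, (H) also gives $r\le(1+\delta)r_Q$ on each kept cell. On discarded cells $r\le2\delta$, except possibly on cells of total volume $O(\ell)$ that meet the boundary of the cube in (H). Hence $\ell^d\sum_Qr_Q^2=\|r\|_2^2+O(\delta)$, where from now on sums run over kept cells.

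Lattice point counting gives $(2\pi\delta^2)^d\#\{\bj:|\omega_\bj|\le x\}=\upsilon_dx^d+O(\delta^2)$, uniformly for $x\le1$. So, if $F$ is radial, vanishes outside the unit ball, and has a radial profile of total variation at most $C$,
\begin{equation}\label{eq:riemann}
\sum_{Q,\bj}r_Q^2F(\omega_\bj)=\frac{\|r\|_2^2}{(2\pi h)^d}\Big(\int F+O(\delta)\Big).
\end{equation}
With independent uniform signs $\varsigma_{Q,\bj}$, define
$$f=\sum_{Q,\bj}\varsigma_{Q,\bj}\,a_{Q,\bj}\,\psi_{Q,\bj},\qquad a_{Q,\bj}^2=\varrho\,r_Q^2\,\kappa_s(\omega_\bj),\qquad\varrho=\frac{(2\pi h)^d\bar\Delta^2}{\iota_1\|r\|_2^2}.$$

\paragraph{Verifying (a).} Each cell carries $O(\delta^{-2d})$ nonzero terms. Therefore
$$|f|\le C\delta^{-2d}\varrho^{1/2}\ell^{-d/2}r\le C\delta^{-d}\Delta\,r\le n^{-c}r.$$
By \eqref{eq:u}, $N\Delta^2h^{d/2}\le C\lambda_n$. Hence $N\int_Qf^2/r\le CN\Delta^2\delta^{-2d}\ell^d\le\delta^{-C}h^{d/2}$. The other claims hold by construction.

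\paragraph{Verifying (b).} By \eqref{eq:riemann}, $\sum a_{Q,\bj}^2=\bar\Delta^2(1+O(\delta))$. So $\EE\|f\|_2^2\ge\Delta^2(1+\delta^{3/4})$. For every $s>0$ in our range, $\int_0^1\{(x+C\delta)^{2s}-x^{2s}\}dx=O(\delta)$. Thus \eqref{eq:bessel} and \eqref{eq:riemann} give
$$\EE|f|_s^2\le\frac{\bar\Delta^2h^{-2s}}{\iota_1}\Big(\int|\omega|^{2s}\kappa_s+O(\delta)\Big)=\bar M^2(1+O(\delta))\le M^2(1-\delta^{3/4}).$$
Let $\sigma\in\{0,s\}$, and abbreviate $(Q,\bj)$ to $i$. Using both parts of \eqref{eq:bessel},
$$\var(|f|_\sigma^2)=2\sum_{i\ne i'}a_i^2a_{i'}^2\Big(\int\psi_{i'}(-\nabla^2)^\sigma\psi_i\Big)^2\le C\varrho\sum_ia_i^2|\psi_i|_{2\sigma}^2\le Ch^d(\Delta^2h^{-2\sigma})^2 .$$
Since $\Delta^2h^{-2s}\le CM^2$ and $h^d\delta^{-3/2}\to0$, Chebyshev's inequality proves (b).

\paragraph{Verifying (c).} Fix $Q$ and let $\Omega_{\bj\bj'}=\int\psi_{Q,\bj}\psi_{Q,\bj'}/r$. Then $\Omega_{\bj\bj}\ge(1-C\delta)/r_Q$, and $\sum_{\bj'}\Omega_{\bj\bj'}^2\le r_Q^{-2}$ by \eqref{eq:bessel}. Keep only the diagonal for a lower bound, and use $2a^2a'^2\le a^4+a'^4$ for an upper bound. This gives
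$$\EE\Big(\int_Q\frac{ff'}r\Big)^2=\sum_{\bj,\bj'}a_{Q,\bj}^2a_{Q,\bj'}^2\Omega_{\bj\bj'}^2=(1+O(\delta))\sum_\bj\frac{a_{Q,\bj}^4}{r_Q^2}.$$
By \eqref{eq:riemann}, the sum over $Q$ is $(1+O(\delta))(2\pi h)^d\bar\Delta^4\iota_2/(\iota_1^2\|r\|_2^2)$. Now (c) follows from \eqref{eq:priorh} and \eqref{eq:u}. \qed

\section{Proof of Lemma \ref{le:lr}}\label{app:lr}

Under the null, the observations form a Poisson process, whose intensity we call $\nu$. For homogeneity it lives on two copies of $\RR^d$, and a cell means the union of its two copies. Given $f$, the intensity is $(1+\bar f)\nu$. Here $\bar f=f/r$, except that for homogeneity $\bar f$ equals $\frac m{n+m}f/r$ on the first copy and $-\frac n{n+m}f/r$ on the second. With $\bar N=(1+n^{-1/3})N$, in all cases
$$|\bar f|\le n^{-c},\qquad\int_Q\bar f\,d\nu=0,\qquad\int_Q\bar f\bar f'\,d\nu=\bar N\int_Q\frac{ff'}r,\qquad\int_Q\bar f^2d\nu\le\eta:=\delta^{-C}h^{d/2}.$$
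Let $1+Y_Q$ be the prior average of $\prod(1+\bar f(X))$, the product being over observed points $X$ in $Q$. Then $L=\prod_Q(1+Y_Q)$. Under the null the $Y_Q$ are independent and centered, and $Y_Q>-1$. We compute their moments from the Poisson formula $\EE_0\prod F(X)=\exp\int(F-1)d\nu$.

\paragraph{Moments in one cell.} Take independent copies $f_1,\dots,f_4$ of $f$. For $U\subset\{1,2,3,4\}$ with $|U|\ge2$, let $x_U=\int_Q\prod_{i\in U}\bar f_i\,d\nu$. Each $x_U$ is symmetric in law, with $|x_U|\le\eta\le n^{-c}$. If $|U|\ge3$, then $|x_U|\le\eta n^{-c}$. First,
$$\EE_0Y_Q^2=\EE\cosh x_{\{1,2\}}-1=\tfrac12(1+O(\eta^2))\,\EE x_{\{1,2\}}^2 .$$
Define $\tilde u^2=\sum_Q\EE_0Y_Q^2$. By Lemma \ref{le:prior}(c), $\tilde u=u+O(\lambda_n\delta^{3/4})=u+o(1)$.

Next, inclusion--exclusion gives
$$\EE_0Y_Q^4=\sum_{U'\subset\{1,\dots,4\}}(-1)^{|U'|}\,\EE\prod_{U\subset U',\,|U|\ge2}e^{x_U}=\sum_{\mathcal U}\EE\prod_{U\in\mathcal U}(e^{x_U}-1),$$
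where $\mathcal U$ runs over families of sets of size at least two whose union is $\{1,2,3,4\}$. By symmetry, the family consisting of one set contributes $O(\eta^2n^{-c})$. By independence and symmetry, a family of two disjoint pairs contributes $O(\eta^4)$. Every other family has at least three sets, or has two sets of which one has size at least three. It contributes $O(\eta^2n^{-c})$. At most $\delta^{-C}h^{-d}$ cells have $Y_Q\neq0$. Summing, and using Cauchy--Schwarz for the third moments,
\begin{equation}\label{eq:lyap}
\sum_Q\big(\EE_0|Y_Q|^3+\EE_0Y_Q^4\big)\le n^{-c}.
\end{equation}

\paragraph{Two scales.} In (b), the cells $Q'$ of the second prior subdivide the cells $Q$ of the first. Let $Y_{Q'}$, $\eta'$, $\tilde u'$ and $f'$ refer to the second prior. Define $1+Y'_Q=\prod_{Q'\subset Q}(1+Y_{Q'})$, so that $L'=\prod_Q(1+Y_Q')$. Under the null the pairs $(Y_Q,Y'_Q)$ are independent and centered. Put
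$$v_Q=\sum_{Q'\subset Q}\EE_0Y_{Q'}^2\le(h/h')^d\eta'^2\le n^{-c},\qquad\tau_Q=\sum_{Q'\subset Q}\big(\EE_0|Y_{Q'}|^3+\EE_0Y_{Q'}^4\big).$$
By independence, $\EE_0(1+Y'_Q)^l=1+\binom l2v_Q+O(v_Q^2+\tau_Q)$ for $l=0,\dots,4$. Taking second and fourth differences in $l$,
$$\EE_0Y_Q'^2=v_Q+O(v_Q^2+\tau_Q),\qquad\EE_0Y_Q'^4=O(v_Q^2+\tau_Q).$$
Now $\sum v_Q=\tilde u'^2\le C\lambda_n^2$ and $\sum\tau_Q\le n^{-c}$. Hence $\sum_Q\EE_0Y_Q'^2=\tilde u'^2+O(n^{-c})$, and \eqref{eq:lyap} also holds for the $Y'_Q$.

For the covariances, $\EE_0Y_QY'_Q=\EE\exp(\sum_{Q'\subset Q}\int_{Q'}\bar f\bar f'd\nu)-1$, with $f$ and $f'$ independent. Given $f$, the integrals are independent and symmetric, with squares at most $\eta'\int_{Q'}\bar f^2d\nu$. From $1\le\cosh x\le e^{x^2/2}$ we get $0\le\EE_0Y_QY'_Q\le e^{\eta\eta'/2}-1$. Therefore
\begin{equation}\label{eq:cross}
\sum_Q|\EE_0Y_QY'_Q|\le\delta^{-C}(h'/h)^{d/2}\le\delta^{-C}(\log n)^{-1/2}\to0 .
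\end{equation}

\paragraph{Characteristic functions.} Let $z=1+\ii x/\tilde u$ and $z'=1+\ii x'/\tilde u'$. These are bounded and have real part one. For all $y,y'>-1$,
$$(1+y)^z(1+y')^{z'}=1+zy+z'y'+\binom z2y^2+\binom{z'}2y'^2+zz'yy'+O(|y|^3+|y'|^3).$$
For $|y|,|y'|\le1/2$ this is Taylor's formula. Otherwise every displayed term is itself $O(|y|^3+|y'|^3)$.

Write $\EE_0(1+Y_Q)^z(1+Y'_Q)^{z'}=1+e_Q$. The estimates above give $\max|e_Q|\le n^{-c}$ and $\sum|e_Q|\le C\lambda_n^2$, so $\sum|e_Q|^2\to0$. By independence, \eqref{eq:lyap} and \eqref{eq:cross},
$$\EE_0L^zL'^{z'}=\prod_Q(1+e_Q)=\exp\Big\{\binom z2\tilde u^2+\binom{z'}2\tilde u'^2+o(1)\Big\}.$$
Finally $\binom z2\tilde u^2=\ii x\tilde u/2-x^2/2$ and $Le^{\ii xG}=L^ze^{-\ii x\tilde u/2}$, and likewise for the second prior. This proves (b). The same calculation with $Y'_Q=0$ proves (a). \qed

\end{document}
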